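\documentclass[reqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}

\begin{document}
\title{On upper tails beyond polynomials,\\ and the arithmetic Kakeya problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sharp upper tail estimates in probabilistic combinatorics usually concern the number of copies of some structure, which is a polynomial in independent variables.
We prove an inequality for arbitrary monotone submodular functions of the set of copies, such as the number of distinct values of some parameter.
Under one hypothesis of Kim--Vu type, it bounds the upper tail in terms of the associated extremal problem, and includes the `missing' logarithm.

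Our main application is the number of distinct common differences of $k$-term arithmetic progressions in a sparse random set of integers.
We determine its upper tail exponent, up to constant factors, in terms of the smallest size of an arithmetic Kakeya set.
We also show that the arithmetic Kakeya conjecture of Katz and Tao is equivalent to an upper tail estimate for this random variable.
A second application gives sharp bounds for projections of subgraph counts.
\end{abstract}

\section{Introduction}
Let $X$ count the copies of a fixed structure in a random set of density $p$, and let $\mu=\E X$.
The methods of Kim and Vu~\cite{KV,Vu} and of Janson and Ruci\'nski~\cite{JR} typically give
$\Pr(X\ge(1+\eps)\mu)\le\exp(-c\mu^{1/q})$ for a suitable integer $q$, and Vu asked how sharp such estimates are.
Warnke~\cite{W17,W20} showed that, for many additive structures, the correct exponent has order
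\begin{equation}\label{eq:W}
\min\bigl\{\mu,\ \mu^{1/q}\log(1/p)\bigr\}.
\end{equation}
The first term reflects Poisson behaviour. The second is the cost of planting a small set that contains many copies.
Much more is now known for progressions and subgraphs, often including the leading constant; see~\cite{Cha,DK,HMS,HMS2,CHMS}.

These results use that $X$ is a polynomial of bounded degree. Many natural statistics are not of this form.
We may, for instance, count how many \emph{differences} occur among the progressions in a random set, or how many triangles of a random graph lie in a copy of $K_4$.
We are aware of sharp results only for particular statistics of this kind, such as the number of vertices in triangles when the mean degree is bounded~\cite{CHH}.

This paper extends \eqref{eq:W} to a general class of non-polynomial statistics, with $\mu^{1/q}$ replaced by the solution of an extremal problem.
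In general that solution cannot be expected to have a simple form: for the differences of progressions, it is the subject of the arithmetic Kakeya conjecture.

\subsection{Flavour of the results}
Let $\cH$ be a $k$-uniform hypergraph, identified with its edge set.
Let $V_p$ contain each vertex independently with probability $p$, and set $\cH_p=\cH[V_p]$.
We call $f:2^{\cH}\to[0,\infty)$ \emph{admissible} if $f(\emptyset)=0$ and
\[
0\le f(\cG\cup\{e\})-f(\cG)\le f(\cG'\cup\{e\})-f(\cG')\le1
\qquad\text{whenever }\cG'\subseteq\cG\text{ and }e\in\cH\setminus\cG .
\]
Thus $f$ is monotone and submodular, and in particular subadditive.
Examples are the number of edges, the number of colours present in an edge-coloured hypergraph, and the rank in a matroid on $\cH$.
Define
\[
K(t)=\min\bigl\{|S|: f(\cH[S])\ge t\bigr\},\qquad
\Lambda(s)=\max_{|T|\le s}\ \sum_{e\in\cH:\ 0<|e\cap T|<k}p^{|e\setminus T|},
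\]
where $S,T$ are vertex sets and $\min\emptyset=\infty$.
The parameter $\Lambda(s)$ measures the effect of a planted set of $s$ vertices on the edges that it meets but does not contain.

\begin{theorem}[Upper tail inequality for submodular statistics]\label{thm:main}
Given $k\ge2$, $\eps>0$ and $\gamma\in(0,1]$, there are $c,N_0>0$ such that the following holds for $N\ge N_0$.
Let $\cH$ be $k$-uniform with at most $N$ vertices, and let $f$ be admissible. Set $X=f(\cH_p)$ and $\mu=\E X$. If
\begin{equation}\label{eq:hyp}
0<s\le\min\bigl\{\mu,\ K(\eps\mu/4)\log N\bigr\}\qquad\text{and}\qquad\Lambda(s)\le N^{-\gamma}\mu,
\end{equation}
then $\Pr(X\ge(1+\eps)\mu)\le e^{-cs}$.
\end{theorem}

For comparison, planting always gives $\Pr(X\ge(1+\eps)\mu)\ge p^{K((1+\eps)\mu)}$.
The hypothesis on $\Lambda$ is of Kim--Vu type. Indeed, $\Lambda(s)\le\sum_{1\le j<k}s^j\mu_j$, where $\mu_j$ is the maximum of $p^{k-j}\deg_{\cH}(U)$ over all $j$-sets $U$.
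Some such hypothesis is needed, since there is no logarithm for the edge count of the complete hypergraph~\cite{W20}; see also~\cite{SW}.

\subsubsection{Differences of arithmetic progressions}
For $k\ge3$ and $t>0$, let $K_k(t)$ be the smallest size of a set of integers that contains $k$-term progressions with at least $t$ distinct positive common differences.
The limit
\[
\alpha_k=\lim_{t\to\infty}\frac{\log K_k(t)}{\log t}
\]
exists and is less than $1$ (Lemma~\ref{lem:K}).
The \emph{arithmetic Kakeya conjecture} of Katz and Tao~\cite{KT99,KT02}, in one of the equivalent forms given by Green and Ruzsa~\cite{GR}, asserts that $\alpha_k\to1$ as $k\to\infty$.
By an argument of Bourgain~\cite{B}, it implies that Besicovitch sets in $\mathbb R^d$ have full upper Minkowski dimension for every $d$.

Let $X_k$ denote the number of distinct positive common differences of $k$-term progressions in the binomial random subset $[n]_p$ of $[n]=\{1,\dots,n\}$.
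For $p\le n^{-1/k}$ its mean has order $n^2p^k$. At $p=n^{-1/k}$ the mean is already of order $n$, which is the order of the maximum of $X_k$.

\begin{theorem}[Number of common differences]\label{thm:AP}
Given $k\ge3$ and $\eps>0$, there is $\delta>0$ such that the following holds for all large $n$.
Suppose that $\mu=\E X_k\ge1$, and that either $p\le n^{-2/(k+1)}$, or $k=3$ and $p\le\delta n^{-1/3}$. Then
\[
\Pr(X_k\ge(1+\eps)\mu)=\exp\Bigl(-\Theta\bigl(\min\bigl\{\mu,\ K_k(\mu)\log(1/p)\bigr\}\bigr)\Bigr),
\]
where the implicit constants depend only on $k$ and $\eps$.
\end{theorem}

When $\mu\ge n^{\Omega(1)}$ this probability is $\exp(-\mu^{\alpha_k+o(1)})$.
Results of Katz and Tao~\cite{KT99} and Lemm~\cite{L} give $6/11\le\alpha_3<0.563$, and clearly $\alpha_k\ge\alpha_3$.
So the upper tail of $X_k$ is much thinner than that of the number of progressions, which satisfies \eqref{eq:W} with $q=2$.
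This is so even though the two variables coincide with high probability when $p=o(n^{-2/(k+1)})$.

Our next result covers the whole sparse range for large $k$.

\begin{theorem}[Arithmetic Kakeya as an upper tail problem]\label{thm:Kakeya}
The following are equivalent.
\begin{enumerate}
\item[(a)] The arithmetic Kakeya conjecture holds.
\item[(b)] For every $\eta\in(0,1)$ and all sufficiently large $k$, there is $c>0$ such that
$\Pr(X_k\ge2\mu)\le\exp(-c\mu^{1-\eta})$ whenever $p\le n^{-1/k}$ and $\mu=\E X_k\ge1$.
\end{enumerate}
\end{theorem}

The implication (b)$\Rightarrow$(a) follows by planting.
The converse says that a small Kakeya set is the only possible obstruction to a nearly Poissonian tail.

\subsubsection{Projections of subgraph counts}
Let $F$ be a strictly balanced graph with $v_F$ vertices and $e_F\ge2$ edges, meaning that $e_J/v_J<e_F/v_F$ for every proper subgraph $J$ with $v_J\ge1$.
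Given $\emptyset\ne R\subseteq V(F)$, let $X_{F,R}$ count the maps $R\to[n]$ that extend to an embedding of $F$ into $G_{n,p}$.
Let $a$ be the fractional independence number of $F[R]$, that is, the maximum of $\sum_{v\in R}x_v$ over $x\in[0,1]^R$ with $x_u+x_v\le1$ for all edges $uv$ of $F[R]$.

\begin{theorem}[Projected subgraph counts]\label{thm:sg}
There is $\xi=\xi(F)>0$ such that, for fixed $\eps>0$, large $n$ and $1\le n^{v_F}p^{e_F}\le n^{\xi}$, the mean $\mu=\E X_{F,R}$ satisfies
\[
\Pr(X_{F,R}\ge(1+\eps)\mu)=\exp\Bigl(-\Theta\bigl(\min\bigl\{\mu,\ \mu^{1/a}\log n\bigr\}\bigr)\Bigr).
\]
\end{theorem}

For example, the number of triangles lying in a $K_4$ has $1/a=2/3$, whereas the number of copies of $K_4$ has $1/a=1/2$.
The case $R=V(F)$ is the ordinary subgraph count, with the exponent predicted in~\cite{DK}; our interest is in proper subsets $R$.

We stress the limits of these results.
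They do not identify leading constants, and they make no progress on the Kakeya conjecture itself.
For $k\ge4$ and $p>n^{-2/(k+1)}$ we do not determine the order of the exponent, since planting incomplete progressions may then be competitive.

\subsection{Glimpse of the proof strategy}
The proof of Theorem~\ref{thm:main} has three steps.
First, a moment argument shows that the upper tail event is almost always accompanied by a small set $S\subseteq V_p$ for which $f(\cH[S])$ is large.
For polynomials this is the method of Janson, Oleszkiewicz and Ruci\'nski~\cite{JOR}, in the `seeds and cores' form of Harel, Mousset and Samotij~\cite{HMS}.
Submodularity and Harris' inequality let us dispense with the polynomial structure.

We cannot take a union bound over all such sets $S$.
The second step therefore finds, in any hypergraph of large minimum degree, a very small set $T$ and many disjoint blocks, each of which is completed to many edges by vertices of $T$.

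Finally, for fixed $T$, the hypothesis on $\Lambda$ makes the expected number of such blocks in $V_p$ smaller than required by a power of $N$.
As in~\cite{W20}, exceeding an expectation by this much yields the logarithm. It also pays for the choice of $T$.

\subsection{Guide to the paper}
Section~\ref{sec:prelim} collects the probabilistic tools, Section~\ref{sec:core} proves Theorem~\ref{thm:main}, and Section~\ref{sec:app} proves Theorems~\ref{thm:AP}--\ref{thm:sg}.

\section{Probabilistic preliminaries}\label{sec:prelim}
Harris' inequality~\cite{H} states that, under a product measure on subsets of a finite set, $\E[YZ]\le\E Y\,\E Z$ whenever $Y$ is increasing and $Z$ is decreasing.
We also use the disjointness bound of Erd\H os and Tetali~\cite{ET}.
If a family of vertex sets $B$ satisfies $\sum_Bp^{|B|}\le\nu$, then
\begin{equation}\label{eq:ET}
\Pr(\text{$V_p$ contains $u$ pairwise disjoint members of the family})\le\nu^u/u!\le(e\nu/u)^u .
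\end{equation}

Our Poisson type lower bounds come from thinning.

\begin{lemma}[Lower bound]\label{lem:thin}
Suppose that every edge of the $k$-uniform hypergraph $\cH$ carries at most $D$ colours, and let $X$ count the colours present in $\cH_p$.
Let $A\ge1$ and $p'=Ap\le1$. Write $\mu'$, $\lambda'$ and $\Lambda'$ for the values of $\E X$, $\E|\cH_p|$ and $\Lambda(k)$ at density $p'$.
Then, for every integer $1\le t\le\mu'/2$,
\[
\Pr(X\ge t)\ge A^{-kt}\,\frac{\mu'^2}{4D^2\lambda'(1+\Lambda'+\lambda')} .
\]
\end{lemma}

\begin{proof}
Conditioning on one edge gives $\E|\cH_{p'}|^2\le\lambda'(1+\Lambda'+\lambda')$.
By the Paley--Zygmund inequality, the displayed fraction is thus a lower bound for the probability that $\cH_{p'}$ has at least $t$ colours.
These colours are witnessed by at most $kt$ vertices.
We obtain $V_p$ by keeping each vertex of $V_{p'}$ independently with probability $1/A$, and the witnesses survive with probability at least $A^{-kt}$.
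\end{proof}

\section{Core ideas and arguments}\label{sec:core}
Throughout this section $f$ is admissible and $X=f(\cH_p)$.
Fix a linear order of the edges. For $\cG\subseteq\cH$ and $e\in\cH$, let $\cG^{<e}$ consist of the edges of $\cG$ that precede $e$, and set
\[
g_e(\cG)=f(\cG^{<e}\cup\{e\})-f(\cG^{<e}).
\]
Then $g_e$ is a decreasing function of $\cG$ with values in $[0,1]$, and
\begin{equation}\label{eq:tele}
f(\cG)=\sum_{e\in\cG}g_e(\cG).
\end{equation}

\subsection{High moments of submodular statistics}

\begin{lemma}[Moment estimate]\label{lem:moment}
Let $\ell\ge1$ be an integer, and let $\cS$ be a family of vertex sets.
Suppose that $\E(X\mid S\subseteq V_p)\le\theta$ for every $S\notin\cS$ with $|S|\le k\ell$. Then, for all $x>0$,
\[
\Pr(X\ge x\text{ and $V_p$ contains no member of }\cS)\le(\theta/x)^{\ell}.
\]
\end{lemma}

\begin{proof}
For a sequence $\sigma=(e_1,\dots,e_j)$ of edges, with repetitions allowed, set
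\[
S_\sigma=e_1\cup\dots\cup e_j,\qquad Z_\sigma=\ind{S_\sigma\subseteq V_p}\prod_{i\le j}g_{e_i}(\cH_p).
\]
By \eqref{eq:tele}, the sum of $Z_{\sigma'}$ over all extensions $\sigma'$ of $\sigma$ by one edge equals $Z_\sigma X$.
Call $\sigma$ \emph{good} if $S_\rho\notin\cS$ for every initial segment $\rho$ of $\sigma$, including the empty one and $\sigma$ itself.
Let $m_j$ be the sum of $\E Z_\sigma$ over the good sequences of length $j$, so that $m_0\le1$.

Conditional on $S_\sigma\subseteq V_p$ we still have a product measure, under which $Z_\sigma$ is decreasing and $X$ is increasing.
For good $\sigma$ of length less than $\ell$, Harris' inequality therefore gives
\[
\E[Z_\sigma X]\le\E Z_\sigma\cdot\E(X\mid S_\sigma\subseteq V_p)\le\theta\,\E Z_\sigma .
\]
Hence $m_{j+1}\le\theta m_j$ for $j<\ell$, and so $m_\ell\le\theta^\ell$.
If $V_p$ contains no member of $\cS$, then every $\sigma$ with $Z_\sigma\ne0$ is good.
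On this event $X^\ell$ is the sum of $Z_\sigma$ over the good sequences of length $\ell$, and Markov's inequality completes the proof.
\end{proof}

\subsection{Combinatorial sparsification: many blocks from few vertices}
The key point of the next lemma is that the number of blocks exceeds $|T|$ by an arbitrarily large factor, although nothing is assumed about codegrees.

\begin{lemma}[Block lemma]\label{lem:block}
For all $k\ge2$ and $A\ge1$ there are $d_0,b>0$ with the following property.
Let $\cG$ be a $k$-uniform hypergraph with $m\ge1$ vertices and minimum degree at least $d\ge d_0$.
Then there are $T\subseteq V(\cG)$ and pairwise disjoint sets $B_1,\dots,B_u\subseteq V(\cG)\setminus T$ such that
\begin{enumerate}
\item[(i)] $u\ge\max\{A|T|,\ bm\}$, and
\item[(ii)] each $B_j$ has $0<|B_j|<k$, and equals $e\setminus T$ for at least $bd$ edges $e\in\cG$.
\end{enumerate}
\end{lemma}

\begin{proof}
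Set
\[
\tau=16k^2A,\qquad\eta=\frac1{32kA\tau^{2k}},\qquad L=64k\eta^{-2k},\qquad d_0=L^k .
\]
Write $\deg(U)$ for the number of edges of $\cG$ containing $U$.
For each vertex $v$, choose an inclusion-maximal set $U_v\ni v$ with $\deg(U_v)\ge dL^{1-|U_v|}$. This is possible because $\{v\}$ satisfies the inequality.
Since $d\ge L^k$ we have $|U_v|<k$, and maximality gives
\begin{equation}\label{eq:spread}
\deg(U_v\cup\{x\})<\deg(U_v)/L\qquad\text{for all }x\notin U_v .
\end{equation}

We first make many of the sets $U_v$ disjoint by removing few vertices.
Let $h(x)$ be the number of $v$ with $x\in U_v$, so that $\sum_xh(x)\le km$.
For fixed $v$, the values of $h$ on $U_v$ meet at most $k$ of the intervals $[\tau^i,\tau^{i+1})$ with $1\le i\le2k$.
So we may fix such an $i$ for which at least $m/2$ vertices $v$ have no $x\in U_v$ with $\tau^i\le h(x)<\tau^{i+1}$.
Set
\[
T_1=\{x:h(x)\ge\tau^{i+1}\},\qquad u_0=\frac m{4k\tau^i}.
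\]
Then $|T_1|\le km/\tau^{i+1}=u_0/(4A)\le m/4$.
Consequently there are at least $m/4$ vertices $v\notin T_1$ for which the non-empty set $B_v=U_v\setminus T_1$ has $h(x)<\tau^i$ for all $x\in B_v$.
Each of these sets meets at most $k\tau^i$ of them, itself included.
Choosing greedily, we find a set $W$ of at least $u_0$ such vertices for which the $B_v$, $v\in W$, are pairwise disjoint.

Next, let $T_0$ contain each vertex independently with probability $\eta$.
For $v\in W$, let $Y_v$ count the edges $e\supseteq U_v$ with $e\setminus U_v\subseteq T_0$. Then $\E Y_v\ge\eta^k\deg(U_v)$.
By \eqref{eq:spread}, at most $k\deg(U_v)^2/L$ ordered pairs of edges containing $U_v$ intersect outside $U_v$, and this number bounds the variance of $Y_v$.
Call $v$ \emph{bad} if $B_v\cap T_0\ne\emptyset$ or $Y_v<\eta^k\deg(U_v)/2$. By Chebyshev's inequality,
\[
\Pr(v\text{ is bad})\le k\eta+\frac{4k}{L\eta^{2k}}\le\frac18 .
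\]
By two applications of Markov's inequality, there is a choice of $T_0$ for which at most half of $W$ is bad and $|T_0|\le2\eta m\le u_0/(4A)$.

Take $T=T_0\cup T_1$, and use as blocks the sets $B_v$ with $v\in W$ not bad.
Their number $u$ satisfies $u\ge u_0/2\ge A|T|$ and $u\ge m/(8k\tau^{2k})$.
Every edge $e$ counted by $Y_v$ has $e\setminus T=B_v$, and $Y_v\ge\eta^kL^{-k}d/2$.
So $b=\min\{1/(8k\tau^{2k}),\ \eta^kL^{-k}/2\}$ suffices.
\end{proof}

\subsection{Probabilistic estimates}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $d_0,b$ be given by Lemma~\ref{lem:block} with $A=8/\gamma$. Set
\[
\delta=\min\Bigl\{1,\frac{\eps}{4d_0}\Bigr\},\qquad M=\delta s,\qquad d=\frac{\eps\mu}{4M},\qquad K=K(\eps\mu/4).
\]
Since $s\le\mu$, we have $d\ge d_0$.
As $\Pr(X\ge(1+\eps)\mu)\le1/(1+\eps)$, we may assume that $s$ exceeds any given constant, by decreasing $c$.

Call a vertex set $S$ a \emph{seed} if $|S|\le M$ and $f(\cH[S])\ge\eps\mu/2$.
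Suppose that $|S|\le M$ and that $S$ is not a seed.
Split the edges of $\cH_p$ into those disjoint from $S$, those contained in $S$, and the rest.
Subadditivity and \eqref{eq:hyp} give, for large $N$,
\[
\E(X\mid S\subseteq V_p)\le\mu+\eps\mu/2+\Lambda(s)\le(1+3\eps/4)\mu .
\]
Hence Lemma~\ref{lem:moment} yields
\begin{equation}\label{eq:noseed}
\Pr(X\ge(1+\eps)\mu\text{ and $V_p$ contains no seed})\le\Bigl(\frac{1+3\eps/4}{1+\eps}\Bigr)^{\lfloor\delta s/k\rfloor}.
\end{equation}
If $K=\infty$ there are no seeds, so assume that $K$ is finite.

Suppose now that $V_p$ contains a seed $S$.
Give each $e\in\cH[S]$ the weight $w_e=g_e(\cH[S])\in[0,1]$. By \eqref{eq:tele}, the total weight is at least $\eps\mu/2$.
Repeatedly delete a vertex whose remaining edges have total weight less than $d$.
This removes weight at most $dM=\eps\mu/4$, and leaves a set $S'$ for which $\cH[S']$ has minimum degree at least $d$.
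Since each $g_e$ is decreasing,
\[
f(\cH[S'])\ge\sum_{e\in\cH[S']}w_e\ge\eps\mu/4 ,
\]
and so $|S'|\ge K$.

Given $T$, call a set $B$ with $0<|B|<k$ \emph{$T$-rich} if $B=e\setminus T$ for at least $bd$ edges $e\in\cH$.
Lemma~\ref{lem:block}, applied to $\cH[S']$, provides an integer $u\ge bK$ and a set $T$ with $|T|\le\min\{s,u/A\}$ such that $V_p$ contains $u$ disjoint $T$-rich sets.

Fix any $u$ and $T$ obeying these size restrictions.
By the definition of $\Lambda$, the sum of $p^{|B|}$ over all $T$-rich sets is at most $\Lambda(s)/(bd)$.
Moreover, $s\le K\log N$ implies $du\ge bdK\ge b\eps\mu/(4\log N)$.
By \eqref{eq:ET} and \eqref{eq:hyp}, the probability that $V_p$ contains $u$ disjoint $T$-rich sets is at most
\[
\Bigl(\frac{e\Lambda(s)}{bdu}\Bigr)^u\le\Bigl(\frac{4e\log N}{b^2\eps N^{\gamma}}\Bigr)^u\le N^{-3\gamma u/4}
\]
for large $N$. Given $u$, there are at most $(N+1)^{u/A}\le N^{\gamma u/4}$ choices of $T$. Therefore
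\[
\Pr(V_p\text{ contains a seed})\le\sum_{u\ge bK}N^{-\gamma u/2}\le2N^{-\gamma bK/2}\le2e^{-\gamma bs/2}.
\]
Together with \eqref{eq:noseed}, this proves the theorem, since $s$ is large.
\end{proof}

\section{Applications}\label{sec:app}
In this section implicit constants may depend on $k$, $F$, $\eps$ and $\eta$, but not on $n$ or $p$.

\subsection{Common differences in random sets of integers}
We begin with some standard facts about $K_k$, giving proofs for completeness.
The constructions in (ii) and (iv) follow ideas in~\cite{GR}, and the example in (iii) is from~\cite{KT99}.

\begin{lemma}[Arithmetic Kakeya sets]\label{lem:K}
Let $k\ge3$, and let $s,t$ be positive integers.
\begin{enumerate}
\item[(i)] We have $K_k(s+t)\le K_k(s)+K_k(t)$ and $K_k(st)\le K_k(s)K_k(t)$. The limit $\alpha_k$ exists, and $K_k(t)\ge t^{\alpha_k}$.
\item[(ii)] There is $\theta=\theta(k)\in[1/2,1)$ with $K_k(t)=O(t^\theta)$.
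\item[(iii)] For $k=3$ we may take $\theta=\log3/\log6<2/3$.
\item[(iv)] Some subset of $[8kt]$ of size at most $4k^2K_k(t)$ contains $k$-term progressions with $t$ distinct positive differences.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For optimal sets $S,S'$ and a large integer $M$, consider $S\cup M\cdot S'$ and $S+M\cdot S'$.
The remaining claims follow from submultiplicativity and monotonicity, by Fekete's argument.

(ii) Let $Q$ be a product of $r$ distinct odd primes. For $d\in[Q]$, let $x_d\in[0,Q)$ be the residue of $d^2$ modulo $Q$.
For fixed $j$, the numbers $x_d+jd$ occupy at most $(q+1)/2\le2q/3$ residue classes modulo each prime $q\mid Q$, as one sees by completing the square.
For $0\le j<k$ these numbers lie in $[0,kQ)$.
Hence $K_k(Q)\le k^2(2/3)^rQ$, which is less than $Q$ for large $r$. Now apply (i).

(iii) The six ordered pairs of distinct elements of $\{0,1,3\}$ have six different differences, but only three different sums.
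Take $x,y\in\{0,1,3\}^m$ that differ in every coordinate.
The progressions $2x,\,x+y,\,2y$ have $6^m$ distinct differences and use at most $3^{m+1}$ points.
A generic homomorphism to $\mathbb Z$ gives $K_3(6^m/2)\le3^{m+1}$.

(iv) Let $S_0$ have size $K_k(2t)\le2K_k(t)$, and let it contain progressions with first terms $x_i$ and distinct differences $d_i$, for $i\in[2t]$.
Set $M=4t$, choose $\omega\in[0,1)$ uniformly, and put $\phi(x)=\lfloor M\{\omega x\}\rfloor$, where braces denote the fractional part.
For $i\ne j$ we have $\Pr(\phi(d_i)=\phi(d_j))\le2/M$.
So for some $\omega$ at most $t$ pairs collide, and the $\phi(d_i)$ take at least $t$ values.

Consider the progressions with first terms $\phi(x_i)$ and differences $\phi(d_i)+M$. They lie in $[0,2kM)$.
For $0\le j<k$, the term with index $j$ is congruent modulo $M$ to $\phi(x_i+jd_i)-r$ for some $0\le r<k$.
Their union therefore has at most $2k^2|S_0|$ elements. Translating by $1$ completes the proof.
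\end{proof}

Let $\cH$ be the hypergraph of $k$-term progressions in $[n]$, and colour each edge by its common difference. Then $X_k$ counts the colours in $\cH_p$.
There are at most $n^2$ edges. Every vertex lies in at most $kn$ edges, and every pair of vertices lies in at most $k^2$ edges. Hence
\begin{equation}\label{eq:LAP}
\Lambda(s)\le ksnp^{k-1}+k^2s^2p .
\end{equation}
For each $d\le n/(2k)$ there are at least $n/(4k)$ disjoint progressions with difference $d$. For large $n$ it follows that
\begin{equation}\label{eq:mu}
\mu=\E X_k=\Theta(n^2p^k)\qquad\text{whenever }p\le n^{-1/k}.
\end{equation}
Note also that $\mu\ge1$ implies $p\ge n^{-2/k}$.

\begin{proof}[Proof of Theorem~\ref{thm:AP}]
In both cases $p\le\delta n^{-1/k}$ for large $n$, and $\log(1/p)=\Theta(\log n)$.
Set $\Psi=\min\{\mu,K_k(\mu)\log n\}$.

We begin with the upper bound. The extremal function of the coloured hypergraph $\cH$ satisfies $K\ge K_k$.
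By Lemma~\ref{lem:K}(i), the number $s=\Psi/\lceil4/\eps\rceil$ thus satisfies the first condition in \eqref{eq:hyp}, with $N=n$.
Set $z=s\sqrt{p/\mu}$. From \eqref{eq:LAP} and \eqref{eq:mu} we get
\[
\Lambda(s)=O\bigl(zp^{(k-3)/2}+z^2\bigr)\,\mu ,
\]
so it suffices to show that $z\le n^{-\Omega(1)}$.
Lemma~\ref{lem:K}(ii) gives $z=O(\mu^{\theta-1/2}p^{1/2}\log n)$.
If $p\le n^{-2/(k+1)}$, then $\mu=O(1/p)$, and so $z=O(p^{1-\theta}\log n)$.
If $k=3$ and $p\le n^{-1/3}$, then $\mu\le n$, and so $z=O(n^{\theta-2/3}\log n)$, where we may take $\theta<2/3$ by Lemma~\ref{lem:K}(iii).
In either case Theorem~\ref{thm:main} applies.

For the lower bound set $t=\lceil(1+\eps)\mu\rceil=O(\mu)$.
If $\delta$ is small, then $8kt\le n$ by \eqref{eq:mu}. Parts (iv) and (i) of Lemma~\ref{lem:K} give
\begin{equation}\label{eq:plant}
\Pr(X_k\ge t)\ge p^{4k^2K_k(t)}\ge\exp\bigl(-O(K_k(\mu)\log n)\bigr).
\end{equation}
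Next, by \eqref{eq:mu} we may choose $A=A(k,\eps)$, and then $\delta\le1/A$, so that the mean at density $Ap$ is at least $2t$.
In the notation of Lemma~\ref{lem:thin}, we have $\mu',\lambda'=\Theta(\mu)$.
Furthermore, $\Lambda'=O(\mu)$ by \eqref{eq:LAP}, since $np\ge1$ and $\mu\ge1$.
That lemma gives $\Pr(X_k\ge t)\ge e^{-O(\mu)}$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Kakeya}]
Assume (b), and take $p=n^{-3/(2k)}$, so that $\mu=\Theta(\sqrt n)$.
The planting bound \eqref{eq:plant} remains valid for this $p$.
Comparing it with (b) gives $K_k(\mu)\log n=\Omega(\mu^{1-\eta})$.
Thus $\alpha_k\ge1-\eta$ for all large $k$, which is (a).

Conversely, assume (a), and choose $j\ge3$ with $\alpha_j\ge1-\eta/2$.
Let $k\ge4/\eta$ be so large that, by Szemer\'edi's theorem~\cite{Sz}, every subset of $[k]$ with at least $\eta k/2$ elements contains a $j$-term progression.
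By Markov's inequality we may assume that $\mu$ is large, and hence so is $n\ge\mu$.

Fix $S\subseteq[n]$ with $|S|\le\mu^{1-\eta}\le n^{1-\eta}$, and condition on $S\subseteq V_p$.
We bound the conditional mean of $X_k$ by considering three kinds of $k$-term progressions.
Those disjoint from $S$ contribute at most $\mu$.

Suppose that a progression with difference $d$ has at least $\eta k/2$ terms in $S$.
Then $S$ contains a $j$-term progression with difference $id$ for some $i\in[k]$.
By Lemma~\ref{lem:K}(i), the number of such $d$ is at most
\[
k|S|^{1/\alpha_j}\le k\mu^{(1-\eta)/(1-\eta/2)}=o(\mu).
\]

The remaining progressions meet $S$, but in fewer than $\eta k/2$ terms. By \eqref{eq:mu}, their expected number is at most
\[
kn|S|p^{k-1}+k^2|S|^2p^{k-\eta k/2}
=O(\mu)\Bigl(\frac{|S|}{np}+\frac{|S|^2}{n^2p^{\eta k/2}}\Bigr)=O(\mu n^{-\eta/2}),
\]
where we used $p\ge n^{-2/k}$ and $k\ge4/\eta$.

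Altogether $\E(X_k\mid S\subseteq V_p)\le3\mu/2$.
Lemma~\ref{lem:moment}, with $\cS=\emptyset$ and $\ell=\lfloor\mu^{1-\eta}/k\rfloor$, now gives $\Pr(X_k\ge2\mu)\le(3/4)^\ell$. This proves (b).
\end{proof}

\subsection{Projected subgraph counts in random graphs}

\begin{proof}[Proof of Theorem~\ref{thm:sg}]
Let $\cH$ have vertex set $E(K_n)$, and let its edges be the copies of $F$. We take $k=e_F$ and $N=n^2$.
Colour each copy by the restrictions to $R$ of the embeddings that produce it.
Since $F$ is strictly balanced it has no isolated vertices, so each copy carries at most $D=|\mathrm{Aut}(F)|$ colours.
Thus $X_{F,R}/D$ is an admissible function of $\cH_p$.

Set $\nu=n^{v_F}p^{e_F}$. By strict balance there is $\beta=\beta(F)\in(0,1)$ such that $\nu\ge1$ implies $n^{v_J}p^{e_J}\ge n^{\beta}$ for every proper subgraph $J$ with an edge.
A set of $s$ edges of $K_n$ contains at most $s^k$ copies of such a $J$ without isolated vertices, and each of them lies in $O(n^{v_F-v_J})$ copies of $F$. Therefore
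\begin{equation}\label{eq:Lsg}
\Lambda(s)=O(s^k\nu n^{-\beta}).
\end{equation}
Take $\xi=\beta/(2k)$.
For a fixed injection $R\to[n]$, let $Y$ count the edges of $\cH_p$ that carry this colour.
Then $\E Y=\Theta(\nu n^{-|R|})=o(1)$, and $\E Y^2\le\E Y\,(1+\Lambda(k)+\E Y)\le2\E Y$.
So $\Pr(Y>0)=\Theta(\E Y)$, and summing over the colours gives $\mu=\Theta(\nu)$.
These estimates remain valid when $p$ is multiplied by a constant.

We turn to the extremal problem.
By a theorem of Alon~\cite{A} (see also~\cite{FK}), a fixed graph $J$ without isolated vertices has $O(m^{\alpha^*(J)})$ embeddings in any graph with $m$ edges, where $\alpha^*$ is the fractional independence number.
Each isolated vertex of $F[R]$ has a neighbour in $F$, and so has at most $2m$ possible images.
Hence a graph with $m$ edges exhibits $O(m^a)$ colours.

Conversely, let $x\in[0,1]^R$ attain the maximum $a\ge1$.
Blow up each $v\in R$ into $\lceil m^{x_v}\rceil$ vertices, and leave the other vertices of $F$ unchanged.
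The resulting graph has $O(m)$ vertices and edges, and it exhibits at least $m^a$ colours.
For $m=O(\mu^{1/a})=o(n)$ it fits into $K_n$.
Consequently $K(t)=\Theta(\mu^{1/a})$ whenever $t=\Theta(\mu)$.

For the upper bound, apply Theorem~\ref{thm:main} to $X_{F,R}/D$, with $s$ a small constant multiple of $\min\{\mu,\mu^{1/a}\log n\}$.
Then $s=O(n^\xi)$, so \eqref{eq:Lsg} gives $\Lambda(s)=O(n^{-\beta/2}\mu)$, as required.

For the lower bound, planting the blow-up gives $\exp(-O(\mu^{1/a}\log n))$.
Lemma~\ref{lem:thin}, with $t=\lceil(1+\eps)\mu\rceil$ and a sufficiently large constant $A$, gives $e^{-O(\mu)}$.
\end{proof}

\end{document}
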